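\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}

\newcommand{\bbd}{\mathbb{D}}
\newcommand{\bbg}{\mathbb{G}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\tXh}{\widetilde{X}_{H}}
\newcommand{\txh}{\widetilde{x}_{H}}
\newcommand{\pionex}{\pi_{1}(X,x_0)}
\newcommand{\dinf}{d_{\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Unique path lifting beyond metric spaces]{Test map characterizations of unique path lifting beyond metric spaces}
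\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brazas and Fischer characterized the subgroups of the fundamental group of a metric space that correspond to generalized coverings, using maps from one fixed test space. We determine how far such a characterization reaches. For each infinite cardinal $\kappa$ we construct a single test for all spaces of character at most $\kappa$, whose test subgroup has the least possible cardinality. In particular, one test serves all first countable spaces, whereas the original test fails for a first countable, locally path-connected continuum. A single test for all sequential spaces exists if and only if there is an $\omega_1$-strongly compact cardinal, and there is none for all compact Hausdorff spaces. Over metric spaces, we show that unique path lifting is equivalent to the transfinite path products property for every subgroup, normal or not.
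\end{abstract}
\maketitle

\section{Introduction and Preliminaries}\label{secintro}

\subsection{Introduction}
Over a path-connected, locally path-connected and semilocally simply connected space $X$, each subgroup $H\leq\pionex$ is realized by a covering map, namely the endpoint projection $p_H:\tXh\to X$ \cite{Spanier}. The map $p_H$ makes sense for every path-connected space. Fischer and Zastrow \cite{FZ07} showed that it satisfies the classical lifting criterion as soon as it lifts paths uniquely, and Brazas \cite{Brazcat} showed that all generalized coverings arise in this way. Neither result needs a countability or separation axiom. The existence problem for generalized coverings is therefore the problem of deciding when $p_H$ has the unique path lifting property.

Brazas and Fischer \cite{BF} approached this problem through test maps. A \textit{closure pair} $(T,g)$ for a based \textit{test space} $(\bbt,t_0)$ consists of a subgroup $T$ and an element $g$ of $\pi_1(\bbt,t_0)$. One calls $H$ \textit{$(T,g)$-closed} if $f_\#(g)\in H$ whenever $f:(\bbt,t_0)\to(X,x_0)$ is a map with $f_\#(T)\leq H$. The closest earlier results are the following.
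\begin{enumerate}
\item Over first countable spaces, one closure pair characterizes the homotopically Hausdorff property relative to $H$ \cite[Theorem 3.6]{BF}. This property is necessary for unique path lifting, but not sufficient \cite{VZ}.
\item If the path space $P(X)$ is first countable, as it is for metric $X$, then $p_H$ has unique path lifting exactly when $H$ is closed for a pair $(D,\dinf)$ on a planar Peano continuum $\bbd$. This is the main theorem of \cite{BF}.
\item If $X$ is metrizable and $H$ is normal, then unique path lifting is equivalent to the transfinite path products property relative to $H$ \cite{Dense}. This removed a hypothesis on the wild set of $X$ from \cite[Theorem 7.10]{BF}.
\end{enumerate}

The purpose of this paper is to find out what becomes of (2) without the hypothesis on $P(X)$. We give a characterization that is valid for every path-connected space, with a test that depends only on the character of the space. We then decide, for several standard classes of spaces, whether one test serves the whole class. For sequential and for $\Delta$-generated spaces, the existence of such a test is equivalent to a large cardinal axiom.

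The rest of Section \ref{secintro} states the results and recalls what we need from earlier work. Section \ref{secwebs} encodes failures of unique path lifting by families of paths, which we call webs. In Section \ref{sectest} we build test spaces out of webs, and in Section \ref{secfilters} we obtain lower bounds for the size of a test. Section \ref{seccontinuum} contains the first countable examples. In Section \ref{secproducts} we return to the space $\bbd$ and strengthen (2) and (3) directly.

\subsection{Results}
We say that a set of closure pairs \textit{detects unique path lifting} on a class of spaces if, for all $X$ in the class, all $x_0\in X$ and all $H\leq\pionex$, the map $p_H$ has unique path lifting exactly when $H$ is closed for every pair in the set. If this holds for $H=1$, the set \textit{detects generalized universal coverings}. We write $\chi(X)$ for the character of $X$ and $\cont=2^{\aleph_0}$.

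\begin{theorem}\label{mainA}
For every infinite cardinal $\kappa$ there is a closure pair $(G_\kappa,g_\kappa)$, on a Hausdorff test space $\bbg_\kappa$, that detects unique path lifting on all spaces $X$ with $\chi(X)\leq\kappa$. It satisfies $|G_\kappa|=\max\{\kappa,\cont\}$, and no closure pair with a smaller test subgroup detects unique path lifting on this class.
\end{theorem}

For $\kappa=\aleph_0$, this gives a fixed test in the generality of (1). The change of test space cannot be avoided.

\begin{theorem}\label{mainB}
There is a separable, first countable, path-connected and locally path-connected compact Hausdorff space $Z$ that has no generalized universal covering, although the trivial subgroup of $\pi_1(Z)$ is $(D,\dinf)$-closed. Moreover, no set of closure pairs whose test spaces are each metrizable or compact detects unique path lifting on first countable spaces.
\end{theorem}

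An uncountable cardinal $\kappa$ is \textit{$\omega_1$-strongly compact} if every $\kappa$-complete filter, on any set, extends to a countably complete ultrafilter \cite{BM}. Strongly compact cardinals have this property. The existence of a cardinal with this property implies that of a measurable cardinal, so there are none in G\"odel's constructible universe.

\begin{theorem}\label{mainC}\
\begin{enumerate}
\item No set of closure pairs detects unique path lifting on compact Hausdorff spaces. None detects generalized universal coverings on compactly generated Hausdorff spaces.
\item Some set of closure pairs detects unique path lifting on countably tight spaces if and only if there is an $\omega_1$-strongly compact cardinal, and in that case a single pair does. The same holds for sequential spaces and for $\Delta$-generated spaces, and with generalized universal coverings in place of unique path lifting.
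\item A single closure pair detects unique path lifting on countably tight, locally compact Hausdorff spaces.
\end{enumerate}
\end{theorem}

Our last result concerns the original test. It removes normality from (3) and, for Hausdorff spaces, weakens the hypothesis of (2).

\begin{theorem}\label{mainD}
For every $X$ and every $H\leq\pionex$, the subgroup $H$ is $(D,\dinf)$-closed if and only if $X$ has transfinite path products relative to $H$. If $X$ is Hausdorff and $P(X)$ is a Fr\'echet space, then both conditions are equivalent to the unique path lifting property of $p_H$.
\end{theorem}

The diagram collects the implications. An unlabeled arrow holds for all $X$ and $H$.
\[\xymatrix@C=5pc@R=3pc{
p_H\text{ has unique path lifting} \ar@{=>}@<1ex>[r] \ar@{=>}@<-1ex>[d]
& (G_\kappa,g_\kappa)\text{-closed} \ar@{=>}@<1ex>[l]^-{\chi(X)\leq\kappa}\\
(D,\dinf)\text{-closed} \ar@{=>}@<-1ex>[u]_-{\ X\text{ Hausdorff, }P(X)\text{ Fr\'echet}} \ar@{<=>}[r]
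& \text{transfinite path products}
}\]

\subsection{Notation}
We follow the notation of \cite{BF}. The space $X$ and all test spaces are path connected, and no separation axioms are assumed unless stated. We write $I=[0,1]$, $\alpha^-$ for the reverse of a path, $P(X)$ for the space of paths with the compact-open topology, and $P(X,x_0)$ for the subspace of paths starting at $x_0$.

The character $\chi(X)$ is the least infinite $\kappa$ such that every point has a neighborhood base of size at most $\kappa$. A space is \textit{Fr\'echet} if each point in the closure of a set is the limit of a sequence from that set. It is \textit{countably tight} if each such point is in the closure of a countable subset. It is \textit{$\Delta$-generated} if it has the final topology with respect to its paths. Thus $\Delta$-generated spaces are sequential, and sequential spaces are countably tight. Filters are proper, and a filter is \textit{$\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ sets.

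\subsection{Generalized coverings and the dyadic arc space}\label{subsecgen}
The points of $\tXh$ are the classes $H[\alpha]$ of paths $\alpha\in P(X,x_0)$, where $H[\alpha]=H[\beta]$ means that $\alpha(1)=\beta(1)$ and $[\alpha\cdot\beta^-]\in H$. The basepoint $\txh$ is the class of the constant path, and $p_H(H[\alpha])=\alpha(1)$. For $e=H[\alpha]$ and a path $\gamma$ starting at $p_H(e)$, we put $e\gamma=H[\alpha\cdot\gamma]$. The topology is generated by the sets
\[B(e,U)=\{e\gamma\mid\gamma(I)\subseteq U\},\qquad U\text{ an open neighborhood of }p_H(e).\]
For fixed $e$ these sets form a neighborhood base at $e$, and for fixed $U$ they partition $p_H^{-1}(U)$. Every $\alpha\in P(X,x_0)$ has a continuous \textit{standard lift} $t\mapsto H[\alpha|_{[0,t]}]$.

We call $H$ a \textit{generalized covering subgroup} if $p_H$ has unique path lifting, that is, if two paths in $\tXh$ with the same initial point and the same projection are equal. This is equivalent to the existence of a generalized covering that realizes $H$ \cite[Lemma 1.4]{BF}. For $H=1$ one says that $X$ has a \textit{generalized universal covering}. Every path-connected planar set has one \cite{FZ05,FZ07}.

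For $n\geq1$ and $1\leq j\leq2^{n-1}$, let $\ell_{n,j}$ be the upper semicircular arc in $\bbr^2$ from $(\frac{j-1}{2^{n-1}},0)$ to $(\frac{j}{2^{n-1}},0)$. The \textit{dyadic arc space} $\bbd$ is the union of these arcs and the base arc $I\times\{0\}$, with basepoint $d_0=(0,0)$. Put $\lambda_n=\prod_j\ell_{n,j}$ and $\lambda_\infty(t)=(t,0)$. The countable group $D\leq\pi_1(\bbd,d_0)$ consists of the classes of loops that are finite concatenations of paths $\ell_{n,j}^{\pm}$, and $\dinf=[\lambda_1\cdot\lambda_\infty^-]$.

\begin{theorem}[{\cite[Theorem 4.13]{BF}}]\label{BFthm}
Every generalized covering subgroup of $\pionex$ is $(D,\dinf)$-closed. If $P(X)$ is first countable, in particular if $X$ is metrizable, then every $(D,\dinf)$-closed subgroup is a generalized covering subgroup.
\end{theorem}

\section{Webs and obstructions}\label{secwebs}

\begin{definition}\label{webdef}
Let $\alpha\in P(X,x_0)$ and let $t\neq s$ be points of $I$. A \textit{chord} of $\alpha$ from $t$ to $s$ is a triple $(t,s,\gamma)$, where $\gamma$ is a path from $\alpha(t)$ to $\alpha(s)$. The chord \textit{lies in} $U\subseteq X$ if $\gamma(I)\subseteq U$. A set $\Gamma$ of chords is a \textit{web} on $\alpha$ if the following hold.
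\begin{enumerate}
\item[(W1)] For all $t\neq s$, the set $\Gamma$ contains a chord from $t$ to $s$.
\item[(W2)] For every $t\in I$ and every open neighborhood $U$ of $\alpha(t)$ there is a $\delta>0$ such that, whenever $0<|s-t|<\delta$, the set $\Gamma$ contains a chord from $t$ to $s$ that lies in $U$.
\end{enumerate}
Regard $\Gamma$ as the edge set of a graph with vertex set $I$. A finite edge path in this graph traces a path $\gamma_1^{\pm}\cdots\gamma_n^{\pm}$ in $X$. Let $\pi(\Gamma)\leq\pionex$ consist of the classes of the loops traced by closed edge paths at the vertex $0$. The web $\Gamma$ is an \textit{obstruction} for $H$ if $\pi(\Gamma)\leq H$ and $[\gamma\cdot\alpha^-]\notin H$ for one, and hence every, chord $(0,1,\gamma)\in\Gamma$.
\end{definition}

Note that $|\Gamma|\geq\cont$ and $|\pi(\Gamma)|\leq|\Gamma|$. A web contained in an obstruction for $H$ is again an obstruction for $H$.

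\begin{lemma}\label{weblemma}
The following are equivalent:
\begin{enumerate}
\item $H$ is not a generalized covering subgroup,
\item there is a path $\beta$ in $\tXh$ with $\beta(0)=\txh$ and $\beta(1)\neq H[p_H\circ\beta]$,
\item there is an obstruction for $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) $\Rightarrow$ (2) Take two different paths with the same initial point and the same projection. After restricting both to an initial interval, we may assume that they end at different points. Precede both by a standard lift that runs from $\txh$ to their initial point. At least one of the resulting paths satisfies (2).

(2) $\Rightarrow$ (3) Put $\alpha=p_H\circ\beta$, and let $\Gamma$ be the set of chords $(t,s,\gamma)$ with $\beta(t)\gamma=\beta(s)$. If $\beta(t)=H[\eta]$ and $\beta(s)=H[\zeta]$, then $(t,s,\eta^-\cdot\zeta)\in\Gamma$, which gives (W1). Condition (W2) is the continuity of $\beta$ at $t$. A loop $\eta$ traced by a closed edge path at $0$ satisfies $\txh\eta=\txh$, so $\pi(\Gamma)\leq H$. Finally, $H[\gamma]=\beta(1)\neq H[\alpha]$ for $(0,1,\gamma)\in\Gamma$.

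(3) $\Rightarrow$ (1) Let $\Gamma$ be an obstruction on $\alpha$. Put $\beta(t)=H[\eta]$, where $\eta$ is traced by an edge path from $0$ to $t$. This is well defined because $\pi(\Gamma)\leq H$. We have $\beta(t)\gamma=\beta(s)$ for all $(t,s,\gamma)\in\Gamma$, so $\beta$ is continuous by (W2). It is a lift of $\alpha$ that starts at $\txh$ and differs from the standard lift at $t=1$.
\end{proof}

A \textit{web pair} is a closure pair of the form $(\pi(\Gamma),[\gamma\cdot\alpha^-])$, where $\Gamma$ is a web on a path $\alpha$ in the test space and $(0,1,\gamma)\in\Gamma$.

\begin{corollary}\label{sound}
Generalized covering subgroups are closed for every web pair. Intersections of generalized covering subgroups, and their preimages under homomorphisms induced by based maps, are generalized covering subgroups.
\end{corollary}
\begin{proof}
A based map $f$ carries a web $\Gamma$ on $\alpha$ to a web $f\Gamma$ on $f\circ\alpha$, and $\pi(f\Gamma)=f_\#(\pi(\Gamma))$. Together with Lemma \ref{weblemma}, this gives the statements on web pairs and preimages. An obstruction for $\bigcap_iH_i$ is an obstruction for some $H_i$.
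\end{proof}

The second sentence of the corollary is known; see \cite{Brazcat}. The same is true of the next observation \cite{FZ07}.

\begin{remark}\label{denseremark}
Suppose that $H\neq\pionex$ and that every right coset of $H$ has a representative loop in every neighborhood of $x_0$. Then the fiber $p_H^{-1}(x_0)$ is indiscrete and has more than one point. Every function from $I$ to this fiber is a continuous lift of the constant path, so $H$ is not a generalized covering subgroup.
\end{remark}

\section{A web as a test space}\label{sectest}

\subsection{The closure pair $(G_\kappa,g_\kappa)$ and the unique path lifting property}

\begin{definition}
Let $\kappa$ be an infinite cardinal. The set $\bbg_\kappa$ consists of a base arc, parameterized by $\lambda:I\to\bbg_\kappa$, together with an arc $e_{t,s,E}:I\to\bbg_\kappa$ from $\lambda(t)$ to $\lambda(s)$ for all $t\neq s$ in $I$ and all finite $E\subseteq\kappa$. The interiors of these arcs are disjoint from each other and from the base arc. A set $O\subseteq\bbg_\kappa$ is open if its preimages under $\lambda$ and under all $e_{t,s,E}$ are open and the following holds.
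\begin{enumerate}
\item[($*$)] For every $t\in\lambda^{-1}(O)$ there is a finite $E_0\subseteq\kappa$ such that, for every finite $E\supseteq E_0$, there is a $\delta>0$ with $e_{t,s,E}(I)\subseteq O$ whenever $0<|s-t|<\delta$.
\end{enumerate}
The basepoint is $\lambda(0)$. By ($*$), the chords $(t,s,e_{t,s,E})$ form a web $\Gamma_\kappa$ on $\lambda$. We put
\[G_\kappa=\pi(\Gamma_\kappa),\qquad g_\kappa=[e_{0,1,\emptyset}\cdot\lambda^-].\]
\end{definition}

Condition ($*$) is preserved by unions and finite intersections, so this is a topology, and $\bbg_\kappa$ is path connected. In the interior of an arc $e_{t,s,E}$, open subarcs are open in $\bbg_\kappa$ and compact subarcs are closed in $\bbg_\kappa$. Points of the base arc are separated by the continuous map $\bbg_\kappa\to I$ that sends $\lambda(t)$ to $t$ and is linear on each $e_{t,s,E}$. Hence $\bbg_\kappa$ is Hausdorff. Clearly $|G_\kappa|\leq\max\{\kappa,\cont\}$.

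\begin{lemma}\label{maplemma}
Let $\Gamma$ be an obstruction for $H\leq\pionex$. If $\chi(X)\leq\kappa$ or $2^{|\Gamma|}\leq\kappa$, then $H$ is not $(G_\kappa,g_\kappa)$-closed.
\end{lemma}
\begin{proof}
Let $\alpha$ be the path on which $\Gamma$ is a web. For each $t\in I$ there are open neighborhoods $U_{t,\xi}$, $\xi<\kappa$, of $\alpha(t)$ with the following property: for every open neighborhood $U$ of $\alpha(t)$ there is a $\xi$ such that each chord of $\Gamma$ lying in $U_{t,\xi}$ lies in $U$. If $\chi(X)\leq\kappa$, take a neighborhood base. If $2^{|\Gamma|}\leq\kappa$, assign to each neighborhood the set of chords of $\Gamma$ that lie in it, and choose one neighborhood for each set that occurs.

For finite $E\subseteq\kappa$ put $U_{t,E}=\bigcap_{\xi\in E}U_{t,\xi}$, with $U_{t,\emptyset}=X$. Choose a chord $(t,s,\gamma_{t,s,E})\in\Gamma$ that lies in $U_{t,E}$ if there is one, and an arbitrary chord of $\Gamma$ from $t$ to $s$ otherwise. Define $f:\bbg_\kappa\to X$ by
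\[f\circ\lambda=\alpha,\qquad f\circ e_{t,s,E}=\gamma_{t,s,E}.\]
To see that $f$ is continuous, we only have to check ($*$) for $f^{-1}(U)$, where $U\subseteq X$ is open. Let $\alpha(t)\in U$, choose $\xi$ for $U$ as above, and put $E_0=\{\xi\}$. Given a finite $E\supseteq E_0$, apply (W2) to $U_{t,E}$ to obtain $\delta$. If $0<|s-t|<\delta$, then $\gamma_{t,s,E}$ lies in $U_{t,E}\subseteq U_{t,\xi}$, and hence in $U$. This proves ($*$).

Now $f_\#(G_\kappa)\leq\pi(\Gamma)\leq H$, while $f_\#(g_\kappa)=[\gamma_{0,1,\emptyset}\cdot\alpha^-]\notin H$.
\end{proof}

Corollary \ref{sound} and Lemmas \ref{weblemma} and \ref{maplemma} give the first assertion of Theorem \ref{mainA}.

\begin{theorem}\label{charthm}
Let $X$ be any path-connected space and let $\kappa\geq\chi(X)$. Then $p_H$ has unique path lifting if and only if $H$ is $(G_\kappa,g_\kappa)$-closed.
\end{theorem}

\subsection{Small webs in countably tight spaces}
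By Lemma \ref{maplemma}, a bound on the character can be replaced by a bound on the size of obstructions. We prove two such bounds.

The first uses the following theorem of Bagaria and Magidor \cite{BM}; see also \cite[Section 1]{Usuba}. If $\kappa$ is $\omega_1$-strongly compact and $|\Gamma|\geq\kappa$, then the set of subsets of $\Gamma$ of size less than $\kappa$ carries a countably complete ultrafilter that is \textit{fine}, meaning that it contains $\{a\mid c\in a\}$ for each $c\in\Gamma$. The passage to an ultrafilter limit of open sets in the proof is taken from Usuba \cite[Lemma 4.1]{Usuba}, who used it to bound the tightness of products.

\begin{proposition}\label{reflect}
If $\kappa$ is $\omega_1$-strongly compact and $X$ is countably tight, then every web in $X$ contains a web of size less than $\kappa$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a web on $\alpha$ with $|\Gamma|\geq\kappa$, and let $\mcu$ be an ultrafilter as above. ``Almost all'' refers to $\mcu$. A function with values in $\{0,1\}^{\bbn}$ is constant almost everywhere, since each coordinate is. Hence so is every function with at most $\cont$ values. It follows that $\mcu$ is closed under intersections of $\cont$ sets: otherwise we could assign to almost every $a$ one of these sets that does not contain $a$, and this assignment would be constant almost everywhere.

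By fineness, almost every $a\subseteq\Gamma$ therefore satisfies (W1). Suppose that almost every $a$ fails (W2). For such $a$, choose $t_a\in I$, an open neighborhood $U_a$ of $\alpha(t_a)$, and a sequence $s_{a,n}\to t_a$ in $I\setminus\{t_a\}$, such that for no $n$ does $a$ contain a chord from $t_a$ to $s_{a,n}$ lying in $U_a$. There are only $\cont$ points and sequences in $I$, so there are $t$ and $(s_n)$ with $t_a=t$ and $(s_{a,n})=(s_n)$ for almost all $a$. Put
\[U=\{x\in X\mid x\in U_a\text{ for almost all }a\}.\]
Then $\alpha(t)\in U$. If $x\in U$ and $C\subseteq X\setminus U$ is countable, then almost every $U_a$ contains $x$ and misses $C$, so $x\notin\overline{C}$. By countable tightness, $U$ is open.

Since $\Gamma$ satisfies (W2), it contains a chord $(t,s_n,\gamma)$ lying in $U$ for some $n$. As $|\gamma(I)|\leq\cont$, this chord lies in $U_a$ for almost all $a$. It also belongs to almost all $a$. This contradicts the choice of $U_a$. Hence almost every $a$ is a web.
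\end{proof}

For locally compact spaces, a standard closing-off argument replaces the ultrafilter.

\begin{proposition}\label{loccompact}
If $X$ is a countably tight, locally compact Hausdorff space, then every web in $X$ contains a web of size at most $2^{\cont}$.
\end{proposition}
\begin{proof}
Put $\mu=2^{\cont}$. A separable Hausdorff space has at most $\mu$ points, and $\mu^{\aleph_0}=\mu$. By countable tightness, the closure of a subset of $X$ of size at most $\mu$ has size at most $\mu$.

Let $\Gamma$ be a web on $\alpha$. For $t\in I$ choose a compact neighborhood $K_t$ of $\alpha(t)$, and for $y\neq\alpha(t)$ choose an open neighborhood $U_{t,y}$ of $\alpha(t)$ whose closure omits $y$. For finite $E\subseteq X\setminus\{\alpha(t)\}$ put $U_{t,E}=\operatorname{int}(K_t)\cap\bigcap_{y\in E}U_{t,y}$.

We define increasing subsets $\Gamma^\xi\subseteq\Gamma$, $\xi<\omega_1$, of size at most $\mu$, and write $F_\xi$ for the closure of the union of the images of the chords in $\Gamma^\xi$. Let $\Gamma^0$ satisfy (W1), and take unions at limit ordinals. To obtain $\Gamma^{\xi+1}$ from $\Gamma^\xi$, add, for all $t\neq s$ and all finite $E\subseteq F_\xi\setminus\{\alpha(t)\}$, one chord of $\Gamma$ from $t$ to $s$ lying in $U_{t,E}$, if there is one. The union $\Gamma'$ of these sets has size at most $\mu$. Its chords lie in $F=\bigcup_\xi F_\xi$, which is closed by countable tightness.

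Let $U$ be an open neighborhood of $\alpha(t)$. The compact set $(F\cap K_t)\setminus U$ is covered by the sets $X\setminus\overline{U_{t,y}}$, where $y$ runs through some finite $E\subseteq F\setminus U$. Thus $U_{t,E}\cap F\subseteq U$, and $E\subseteq F_\xi$ for some $\xi$. For all $s\neq t$ near $t$, the web $\Gamma$ contains a chord from $t$ to $s$ lying in $U_{t,E}$. Then so does $\Gamma^{\xi+1}$, and that chord lies in $U_{t,E}\cap F\subseteq U$. Hence $\Gamma'$ satisfies (W2).
\end{proof}

\section{Filters and the size of a test}\label{secfilters}

A test with a small subgroup $T$ cannot distinguish a sufficiently directed union of subgroups from its members. We apply this to subgroups defined by the vanishing of almost all of a family of winding numbers. A subgroup of a similar kind, and the passage to the trivial subgroup by attaching $2$-cells, appear in \cite[Sections 4 and 5]{Dense}.

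Let $\mcf$ be a filter on a set $S$, let $M$ be a connected manifold, and let $\phi_z:(X,x_0)\to(M,m_0)$, $z\in S$, be maps. We define normal subgroups of $\pionex$ by
\[N_A=\bigcap_{z\in A}\ker(\phi_z)_\#\quad(A\in\mcf),\qquad N_{\mcf}=\bigcup_{A\in\mcf}N_A.\]
Since $M$ has a universal covering, each $N_A$ is a generalized covering subgroup by Corollary \ref{sound}.

\begin{lemma}\label{filterlemma}
Let $\mcf$ be $\kappa$-complete, where $\kappa$ is uncountable.
\begin{enumerate}
\item If $|T|<\kappa$ and every $N_A$ is $(T,g)$-closed, then $N_\mcf$ is $(T,g)$-closed.
\end{enumerate}
Suppose in addition that $N_\mcf$ is not a generalized covering subgroup.
\begin{enumerate}
\item[(2)] No set of closure pairs with $|T|<\kappa$ detects unique path lifting on a class that contains $X$.
\item[(3)] No set of closure pairs with $|\bbt|,|T|<\kappa$ detects generalized universal coverings on the spaces obtained from $X$ by attaching $2$-cells.
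\end{enumerate}
\end{lemma}
\begin{proof}
By $\kappa$-completeness, any fewer than $\kappa$ elements of $N_\mcf$ lie in a single $N_A$. This proves (1), and (2) follows.

For a normal subgroup $N$, let $X(N)$ be obtained from $X$ by attaching a $2$-cell along every based loop whose class is in $N$. By van Kampen's theorem, the inclusion $X\to X(N)$ induces a surjection with kernel $N$. By Corollary \ref{sound}, $X(N_\mcf)$ has no generalized universal covering. On the other hand, the maps $\phi_z$, $z\in A$, extend over $X(N_A)$, and the kernels of the homomorphisms induced by the extensions intersect trivially. So the closed subspace $X(N_A)$ of $X(N_\mcf)$ has a generalized universal covering.

Suppose that $(T,g)$ belongs to a detecting set as in (3), and let $f:\bbt\to X(N_\mcf)$ be a based map with $f_\#(T)=1$. For each element of $T$, choose a representative loop $\eta$ and a null-homotopy of $f\circ\eta$. Each null-homotopy meets only finitely many open cells, so $f$ and all these null-homotopies together meet fewer than $\kappa$ open cells. They therefore take values in one $X(N_A)$. The trivial subgroup of $\pi_1(X(N_A),x_0)$ is $(T,g)$-closed, so $f_\#(g)=1$. Thus the trivial subgroup of $\pi_1(X(N_\mcf),x_0)$ is closed for every pair in the set, a contradiction.
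\end{proof}

\begin{example}\label{torus}
Let $\nu<\mu$ be infinite cardinals and let $X=(S^1)^\mu$, a compact group of character $\mu$. Let the $\phi_z$ be the projections, and let $\mcf$ consist of the subsets of $\mu$ whose complements have size at most $\nu$. This filter is $\nu^+$-complete, and $N_\mcf$ is the proper subgroup of $\pi_1(X)=\bbz^\mu$ of elements whose support has size at most $\nu$. Given a neighborhood $U$ of the basepoint, any element of $\bbz^\mu$ has a representative in $U$ once finitely many of its coordinates are replaced by $0$. By Remark \ref{denseremark}, $N_\mcf$ is not a generalized covering subgroup.
\end{example}

The next example is $\Delta$-generated. Its algebraic part is a version of {\L}o\'s's argument on homomorphisms out of products \cite[\S94]{Fuchs}. Eda and Abe \cite{EA} connected reduced powers of $\bbz$ with compact cardinals in a similar way.

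\begin{lemma}\label{wedge}
Suppose that a filter $\mcf$ on $S$ does not extend to a countably complete ultrafilter. Then there are a one-point union $X$ of Hawaiian earrings, with the quotient topology, and based maps $\phi_z:X\to\bbr P^2$, $z\in S$, such that $N_\mcf$ is not a generalized covering subgroup.
\end{lemma}
\begin{proof}
For each sequence $\sigma=(S_n)_{n\in\bbn}$ of pairwise disjoint, possibly empty, subsets of $S$, take a copy $\bbh_\sigma$ of the Hawaiian earring. Form $X$ by identifying the wild points of all these copies to one point $x_0$. Let $\phi_z$ send the $n$-th circle of $\bbh_\sigma$ around a generator of $\pi_1(\bbr P^2)$ if $z\in S_n$, and to the basepoint otherwise. This map is nonconstant on at most one circle of each earring, so it is continuous.

Let $V$ be the power set of $S$, regarded as a vector space over $\bbz/2$, and let $\mathcal{I}\subseteq V$ consist of the complements of members of $\mcf$. The formula $\phi(h)=\{z\mid(\phi_z)_\#(h)\neq1\}$ defines a homomorphism $\phi:\pionex\to V$ with $N_\mcf=\phi^{-1}(\mathcal{I})$. It sends the $n$-th circle of $\bbh_\sigma$ to $S_n$, and the infinite concatenation of the circles with indices $k\geq n$ to $\bigcup_{k\geq n}S_k$. In particular $\phi$ is onto and $N_\mcf$ is a proper subgroup.

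Let $U$ be a neighborhood of $x_0$, and let $V_U$ be the sum of $\mathcal{I}$ and the image of $\pi_1(U,x_0)$ in $V$. By Remark \ref{denseremark}, it suffices to prove that $V_U=V$. Suppose not, and choose a nonzero linear map $m:V\to\bbz/2$ that vanishes on $V_U$. Since $U$ contains all but finitely many circles of each earring, every disjoint sequence $(S_n)$ satisfies
\begin{equation}\label{tail}
m(S_n)=0\quad\text{and}\quad m\Big(\bigcup_{k\geq n}S_k\Big)=0\qquad\text{for all large }n.
\end{equation}
Let $\mathcal{J}$ be the family of sets $A$ such that $m$ vanishes on all subsets of $A$. It is closed under subsets, contains $\mathcal{I}$, and does not contain $S$. It is also closed under countable unions. Indeed, a subset of such a union is a disjoint union of sets $S_n\in\mathcal{J}$, and $m$ vanishes on it by finite additivity and \eqref{tail}.

There is no infinite disjoint sequence of sets outside $\mathcal{J}$, since we could shrink its terms to sets on which $m=1$, contrary to \eqref{tail}. Hence some $A\notin\mathcal{J}$ cannot be split into two disjoint sets outside $\mathcal{J}$. Then $\{E\subseteq S\mid A\setminus E\in\mathcal{J}\}$ is a countably complete ultrafilter that extends $\mcf$, a contradiction.
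\end{proof}

\begin{theorem}\label{lcthm}
For an uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is $\omega_1$-strongly compact,
\item some set of closure pairs with $|\bbt|,|T|<\kappa$ detects unique path lifting on countably tight spaces,
\item some set of closure pairs with $|T|<\kappa$ detects unique path lifting on one-point unions of Hawaiian earrings,
\item some set of closure pairs with $|\bbt|,|T|<\kappa$ detects generalized universal coverings on $\Delta$-generated Hausdorff spaces.
\end{enumerate}
If they hold and $\mu=2^\kappa$, then $(G_\mu,g_\mu)$ alone detects unique path lifting on countably tight spaces.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) Take all web pairs with $|\bbt|,|T|<\kappa$; up to homeomorphism they form a set. Generalized covering subgroups are closed for these pairs by Corollary \ref{sound}. Suppose that $X$ is countably tight and $H$ is not a generalized covering subgroup. By Lemma \ref{weblemma} and Proposition \ref{reflect}, $H$ has an obstruction $\Gamma$, on a path $\alpha$, with $|\Gamma|<\kappa$. Let $\bbt\subseteq X$ be the union of the images of $\alpha$ and of the chords of $\Gamma$. Then $|\bbt|\leq|\Gamma|$, and $\Gamma$ is a web in $\bbt$. The inclusion $\bbt\to X$ shows that $H$ is not closed for the corresponding web pair. By Lemma \ref{maplemma}, $H$ is not $(G_\mu,g_\mu)$-closed either, which proves the last sentence.

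(2) $\Rightarrow$ (3), (4) The Hawaiian earring is a quotient of $I$. So one-point unions of earrings, and the spaces obtained from them by attaching $2$-cells, are $\Delta$-generated Hausdorff spaces. These are countably tight.

(3), (4) $\Rightarrow$ (1) If (1) fails, then some $\kappa$-complete filter does not extend to a countably complete ultrafilter. By Lemmas \ref{wedge} and \ref{filterlemma}, both (3) and (4) fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
For any set of closure pairs there is an infinite cardinal $\nu$ that bounds all $|\bbt|$ and $|T|$. Part (1) now follows from Example \ref{torus} and Lemma \ref{filterlemma} with $\kappa=\nu^+$, and part (2) follows from Theorem \ref{lcthm}. For part (3), use $(G_\kappa,g_\kappa)$ with $\kappa=2^{2^{\cont}}$, and combine Corollary \ref{sound}, Lemmas \ref{weblemma} and \ref{maplemma}, and Proposition \ref{loccompact}.
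\end{proof}

\section{A first countable continuum}\label{seccontinuum}

\subsection{The space $Z$}
Consider the following closed subspace of a product of intervals:
\[Z=\big\{(x,y,(u_t)_{t\in I})\in I^2\times I^I\ \big|\ (y+|x-t|)\,u_t=y\text{ for all }t\in I\big\}.\]
It is compact and Hausdorff. We regard $x$, $y$ and $u_t$ as continuous functions on $Z$, and write $q=(x,y):Z\to I^2$. The space $Z$ is a resolution of the square along its lower edge in the sense of Fedorchuk \cite{Fed}.

Wherever $q\neq(t,0)$, we have $u_t=y/(y+|x-t|)$. Thus $q$ identifies the open set $R=\{y>0\}$ with $I\times(0,1]$, and in $R$ the function $u_t$ is constant on each straight ray issuing from $(t,0)$. The fiber $q^{-1}(t,0)$ is an arc, the \textit{whisker} at $t$. We write $w_t(r)$ for its point with $u_t=r$; all other coordinates $u_s$ vanish there. The points $b_t=w_t(0)$ form an arc $B$, parameterized by $\lambda(t)=b_t$, and the basepoint is $b_0$. The set $A_t=\{x=t\}$ is an arc from $b_t$ to $(t,1)\in R$ that begins with the whisker at $t$, because $y+u_t$ maps it bijectively onto $[0,2]$.

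For $s\neq t$, the value of $u_s$ tends to $0$ as $q$ tends to $(t,0)$. Hence the sets
\begin{equation}\label{base}
V(t,r,\epsilon)=\{\,|x-t|<\epsilon,\ y<\epsilon,\ |u_t-r|<\epsilon\,\},\qquad\epsilon>0,
\end{equation}
form a neighborhood base at $w_t(r)$. In particular, a ray from $(t,0)$ on which $u_t=\rho>0$ extends continuously to the point $w_t(\rho)$.

\begin{lemma}\label{Zbasic}
The space $Z$ is first countable, path connected and locally path connected. The set $R$ is dense, so $Z$ is separable. A compact metrizable subspace of $Z$ meets $w_t((0,1])$ for only countably many $t$. In particular, $Z$ is not metrizable.
\end{lemma}
\begin{proof}
First countability follows from \eqref{base}. The arcs $A_t$ show that $Z$ is path connected, and the rays show that $R$ is dense. We check that $V=V(t,r,\epsilon)$ is path connected. It meets the whisker at $t$ in an interval, and each point of $V\cap R$ is joined to that interval within $V$ along a ray. If $V$ meets the whisker at $s\neq t$, then it contains that whisker. Being open, it then contains an initial piece of $A_s$ that reaches $R$.

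Let $K\subseteq Z$ be compact and metrizable. The sets $K\cap w_t((0,1])=K\cap\{y=0\}\cap\{u_t>0\}$ are pairwise disjoint open subsets of the separable space $K\cap\{y=0\}$. So only countably many are nonempty.
\end{proof}

\begin{proposition}\label{Znocover}
$Z$ has no generalized universal covering.
\end{proposition}
\begin{proof}
Let $\delta_t$ be the path that runs from $b_0$ up $A_0$, along the top edge to $(t,1)$, and down $A_t$ to $b_t$. We show that $\beta(t)=[\delta_t]$ satisfies condition (2) of Lemma \ref{weblemma} for $H=1$. It projects to $\lambda$, and $\delta_0$ is null-homotopic.

To prove continuity at $t$, let $0<|s-t|<\epsilon\leq1$ and $\rho=\epsilon/2$. The ray from $(t,0)$ with $u_t=\rho$, on the side of $s$, meets $A_s$ at height $\rho|s-t|/(1-\rho)<\epsilon$. Let $\gamma$ run from $b_t$ up the whisker to $w_t(\rho)$, along this ray to $A_s$, and down $A_s$ to $b_s$. Along $\gamma$ we have $u_t\leq\rho$, so $\gamma$ lies in $V(t,0,\epsilon)$. After cancelling backtracks, $\delta_t\cdot\gamma\cdot\delta_s^-$ becomes a path conjugate of a loop in the compact set
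\[Q=\{\,\min(t,s)\leq x\leq\max(t,s),\ u_t\geq\rho\,\}.\]
This set meets no whisker other than the one at $t$. The map $(x,y+u_t)$ is injective on $Q$ and carries it onto the closed region between the graphs of two continuous functions on an interval. So $Q$ is contractible, and $\beta(t)\gamma=\beta(s)$. Hence $\beta$ is continuous.

Suppose that $\beta(1)=[\lambda]$, so that $\delta_1\cdot\lambda^-$ extends to a map $h$ from a disk to $Z$. The image of this loop under $q$ runs once around the boundary of $I^2$, so $q\circ h$ is onto. The compact image of $h$ then contains $R$ and equals $Z$. But a Hausdorff continuous image of a disk is metrizable, contrary to Lemma \ref{Zbasic}.
\end{proof}

\subsection{Test maps from $\bbd$ to $Z$}
We use the following classical facts about a nondegenerate Peano continuum $L$ in the sphere $S^2$. The components of $S^2\setminus L$ are simply connected domains with locally connected boundaries, and for each $\epsilon>0$ only finitely many have diameter greater than $\epsilon$ \cite[\S61.II]{Kur}. A Riemann map onto such a domain extends continuously to the closed disk, and the extension maps the circle onto the boundary of the domain \cite[Theorem 2.1]{Pom}.

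\begin{lemma}\label{retract}
Let $\mathscr{O}$ be a set of components of $S^2\setminus L$, and choose $p_O\in O$ for each $O\in\mathscr{O}$. Then $S^2\setminus\bigcup\mathscr{O}$ is a retract of $S^2\setminus\{p_O\mid O\in\mathscr{O}\}$.
\end{lemma}
\begin{proof}
Let $\psi_O$ be an extended Riemann map onto $\overline{O}$ with $\psi_O(0)=p_O$. It is a closed map, so $\psi_O(v)\mapsto\psi_O(v/|v|)$ is a continuous retraction of $\overline{O}\setminus\{p_O\}$ onto $\partial O$. Applying these retractions in finitely many components, and the identity elsewhere, gives a continuous map. Since the diameters tend to $0$, these maps converge uniformly to the required retraction.
\end{proof}

\begin{lemma}\label{planar}
Let $K\subseteq Z$ be a Peano continuum, and let $\gamma_n$, $n\in\bbn$, be loops in $K$ that are null-homotopic in $Z$. Then $K$ is contained in a compact set $K'\subseteq Z$ that embeds in the plane and in which every $\gamma_n$ is null-homotopic.
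\end{lemma}
\begin{proof}
We may assume that $K$ is nondegenerate. Let $h_n$ be a null-homotopy of $\gamma_n$, and let $K_n$ be its image. By Lemma \ref{Zbasic} there is a countable set $C\subseteq I$ such that $K$ and all $K_n$ lie in
\[Z_C=R\cup B\cup\bigcup_{t\in C}w_t(I).\]
Choose summable weights $c_t>0$, $t\in C$, and put $c_t=0$ for $t\notin C$. The map
\[\Phi=\Big(x,\ y+\sum_{t\in C}c_tu_t\Big):Z\to\bbr^2\subseteq S^2\]
is continuous. On $A_s\cap R$ its second coordinate is strictly increasing in $y$ and greater than $c_s$, while at $w_s(r)$ it equals $c_sr$. Hence $\Phi$ is injective on $Z_C$.

Put $L=\Phi(K)$. Call a component of $S^2\setminus L$ \textit{filled} if it is contained in $\Phi(K_n)$ for some $n$. Let $L'$ be the union of $L$ and the filled components, and put $K'=Z_C\cap\Phi^{-1}(L')$. Then $L'$ is closed in $S^2$, $K\subseteq K'$, and $\Phi$ maps $K'$ bijectively onto $L'$.

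We claim that $K'$ is closed in $Z$. Since $\Phi^{-1}(L')$ is closed, it suffices to show that a point $z=w_t(r)$ with $t\notin C$ and $r>0$ is not in the closure of $K'$. Choose $\epsilon<r$ so that $V=V(t,r,\epsilon)$ misses $K$. Since $u_t>0$ on $V$, we have $V\cap Z_C=V\cap R$. This is the union of the two convex sets
\[V^+=V\cap R\cap\{x\geq t\},\qquad V^-=V\cap R\cap\{x\leq t\}.\]
By injectivity, $\Phi(V^+)$ misses $L$, so it lies in one component of $S^2\setminus L$. If $V^+$ meets $K'$, then this component is filled, and injectivity gives $V^+\subseteq K_n$ for some $n$. The same applies to $V^-$. Therefore $V\cap K'$ is contained in the union of two of the sets $K_n$. This union is closed and omits $z$, which proves the claim.

It follows that $K'$ is compact and that $\Phi|_{K'}:K'\to L'$ is a homeomorphism. Fix $n$. Each unfilled component $O$ contains a point $p_O\notin\Phi(K_n)$. Lemma \ref{retract} gives a retraction $\varrho$ from the complement of these points onto $L'$. Then $(\Phi|_{K'})^{-1}\circ\varrho\circ\Phi\circ h_n$ is a null-homotopy of $\gamma_n$ in $K'$.
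\end{proof}

\begin{proposition}\label{Zclosed}
The trivial subgroup of $\pi_1(Z,z_0)$ is $(D,\dinf)$-closed for every $z_0\in Z$.
\end{proposition}
\begin{proof}
Let $f:\bbd\to Z$ satisfy $f_\#(D)=1$. Apply Lemma \ref{planar} to $K=f(\bbd)$ and to the images of representatives of the countably many elements of $D$. Let $K''$ be the path component of $K'$ that contains $K$. As a map into $K''$, $f$ still sends $D$ to the trivial group. The planar set $K''$ has a generalized universal covering. By Theorem \ref{BFthm}, $f_\#(\dinf)$ is trivial in $K''$, and hence in $Z$.
\end{proof}

\subsection{The butterfly subspace}
The subspace $Y=R\cup B$ of $Z$ is a square with the butterfly topology of McAuley \cite{McA} along its lower edge. It is first countable, and $q|_Y$ is injective. For $t\in I$ define $\phi_t:Y\to S^1$ by
\[\phi_t=e^{i\pi u_t}\ \text{ on }\{x\geq t\},\qquad\phi_t=e^{-i\pi u_t}\ \text{ on }\{x\leq t\}.\]
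On $Y\cap A_t$ the function $u_t$ takes only the values $0$ and $1$, so $\phi_t$ is well defined and continuous. Also $\phi_t(B)=\{1\}$. For an infinite cardinal $\nu<\cont$, let $\mcf(\nu)$ be the $\nu^+$-complete filter of subsets of $I$ whose complements have size at most $\nu$.

\begin{lemma}\label{butterfly}
The space $Y$ is path connected, and $N_{\mcf(\nu)}\leq\pi_1(Y,b_0)$ is not a generalized covering subgroup.
\end{lemma}
\begin{proof}
For $t\neq s$ and $0<c\leq1$, define $\gamma:I\to Y$ by
\[q(\gamma(\tau))=\big(t+\tau(s-t),\ c\,\tau^2(1-\tau)^2\big).\]
Then $u_t(\gamma(\tau))\leq c\tau/|s-t|$ and $u_s(\gamma(\tau))\leq c(1-\tau)/|s-t|$. By \eqref{base}, $\gamma$ is a continuous path from $b_t$ to $b_s$, and it lies in $V(t,0,\epsilon)$ if $|s-t|<\epsilon$ and $c$ is small. So $Y$ is path connected, and these chords form a web $\Gamma$ on $\lambda$.

On $Y\setminus\{b_t\}$ the map $\phi_t$ has a continuous argument $\theta_t$, equal to $\pi u_t$ where $x\geq t$ and to $2\pi-\pi u_t$ where $x\leq t$. A loop traced by a closed edge path of $\Gamma$ meets $B$ in a finite set, so its class lies in $\ker(\phi_t)_\#$ for all but finitely many $t$. Thus $\pi(\Gamma)\leq N_{\mcf(\nu)}$. If $(0,1,\gamma)\in\Gamma$ and $0<t<1$, then $\theta_t$ changes from $2\pi$ to $0$ along $\gamma$, while $\phi_t\circ\lambda$ is constant. So $(\phi_t)_\#([\gamma\cdot\lambda^-])\neq1$ for all $t\in(0,1)$, and $\Gamma$ is an obstruction for $N_{\mcf(\nu)}$.
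\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
In view of Theorem \ref{charthm} and the bound $|G_\kappa|\leq\max\{\kappa,\cont\}$, only the lower bound remains. Let $(T,g)$ be a closure pair with $|T|<\max\{\kappa,\cont\}$, and put $\nu=\max\{|T|,\aleph_0\}$. Then $\nu<\cont$ or $\nu<\kappa$. Apply Lemma \ref{filterlemma}(2) to the space $Y$ of Lemma \ref{butterfly} in the first case, and to the torus $(S^1)^\kappa$ of Example \ref{torus} in the second. Both spaces have character at most $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
The first assertion follows from Lemma \ref{Zbasic} and Propositions \ref{Znocover} and \ref{Zclosed}. For the second, put $N=N_{\mcf(\aleph_0)}\leq\pi_1(Y,b_0)$. Since $D$ is countable, $N$ is $(D,\dinf)$-closed by Theorem \ref{BFthm} and Lemma \ref{filterlemma}(1).

Suppose that a set of pairs on metrizable or compact test spaces detects unique path lifting on first countable spaces. Let $(T,g)$ be one of these pairs, and let $f:\bbt\to Y$ be a based map with $f_\#(T)\leq N$. Compact subsets of $Y$ are metrizable, because $q$ embeds them in $I^2$. So in either case $f$ factors as $f_2\circ f_1$ through a path-connected metrizable space, namely $\bbt$ or $f(\bbt)$. The subgroup $(f_2)_\#^{-1}(N)$ is $(D,\dinf)$-closed. By Theorem \ref{BFthm} it is a generalized covering subgroup, and so it is $(T,g)$-closed. Applying this to $f_1$ gives $f_\#(g)\in N$. Thus $N$ is closed for every pair in the set, contrary to Lemma \ref{butterfly}.
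\end{proof}

\section{Transfinite path products and the dyadic arc space}\label{secproducts}

Following \cite[Definition 7.1]{BF}, we say that $X$ has \textit{transfinite path products relative to $H$} if the following holds. Let $A\subseteq I$ be closed with $0,1\in A$, and let $\eta,\zeta\in P(X,x_0)$ agree on $A$. If
\[[\eta|_{[0,b]}\cdot\zeta|_{[a,b]}^-\cdot\eta|_{[0,a]}^-]\in H\]
for each component $(a,b)$ of $I\setminus A$, then $[\eta\cdot\zeta^-]\in H$. By \cite[Propositions 7.5 and 7.6]{BF}, this holds whenever $H$ is $(D,\dinf)$-closed.

Brazas \cite{Dense} obtained the converse for normal subgroups by means of the Cantor function, and we use his idea. The additional point is that the initial segments of the path $\eta$ below are homotopic to finite concatenations, which makes normality unnecessary. The introduction of the arXiv version of \cite{Dense} states that transfinite path products and the existence of a generalized covering are distinct properties for non-normal subgroups. With the definition used there, which is the one above, the next proposition shows that this cannot happen over a metrizable space. We therefore give the argument in full.

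\begin{proposition}\label{WD}
If $X$ has transfinite path products relative to $H$, then $H$ is $(D,\dinf)$-closed.
\end{proposition}
\begin{proof}
Let $K_{n,j}$, $1\leq j\leq2^{n-1}$, be the closed intervals of length $3^{1-n}$ in the construction of the middle third Cantor set $A$, listed from left to right. Let $J_{n,j}$ be the open middle third of $K_{n,j}$, so that
\[K_{n,j}=K_{n+1,2j-1}\cup J_{n,j}\cup K_{n+1,2j}.\]
The Cantor function $c:I\to I$ maps $K_{n,j}$ onto $[\frac{j-1}{2^{n-1}},\frac{j}{2^{n-1}}]$ and maps $J_{n,j}$ to the midpoint of this interval. Put $\zeta=\lambda_\infty\circ c$. Let $\eta:I\to\bbd$ agree with $\zeta$ on $A$, and on $\overline{J_{n,j}}$ let it be the loop
\[\ell_{n+1,2j-1}^-\cdot\ell_{n,j}\cdot\ell_{n+1,2j}^-,\]
which is based at the point $\zeta(J_{n,j})$. The diameters of these loops tend to $0$, so $\eta$ is continuous.

We claim that $\eta|_{K_{n,j}}$ is path-homotopic to $\ell_{n,j}$. Let $r_m$ be the retraction of $\bbd$ that projects all arcs $\ell_{n,j}$ with $n>m$ vertically to the base arc and fixes the other arcs. Two paths in $\bbd$ with the same endpoints are path-homotopic if their images under every $r_m$ are \cite[Section 4]{BF}. Fix $m$. For $n>m$, the paths $r_m\circ\eta|_{K_{n,j}}$ and $r_m\circ\ell_{n,j}$ lie in the base arc and have the same endpoints, so they are path-homotopic. If this holds at level $n+1$, then
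\[r_m\circ\eta|_{K_{n,j}}\simeq r_m\circ\big(\ell_{n+1,2j-1}\cdot(\ell_{n+1,2j-1}^-\cdot\ell_{n,j}\cdot\ell_{n+1,2j}^-)\cdot\ell_{n+1,2j}\big)\simeq r_m\circ\ell_{n,j}.\]
By downward induction it holds at every level, and the claim follows.

Let $(a,b)=J_{n,j}$. Each of $[0,a]$ and $[0,b]$ is a finite union of intervals $K_{n+1,i}$ and intervals $\overline{J_{k,i}}$ with $k\leq n$. By the claim, $\eta|_{[0,a]}$ and $\eta|_{[0,b]}$ are path-homotopic to finite concatenations of paths $\ell_{k,i}^\pm$. As $\zeta|_{[a,b]}$ is constant, we obtain
\[[\eta|_{[0,b]}\cdot\zeta|_{[a,b]}^-\cdot\eta|_{[0,a]}^-]\in D.\]
The claim for $K_{1,1}=I$ gives $[\eta\cdot\zeta^-]=[\lambda_1\cdot\lambda_\infty^-]=\dinf$. Now let $f:(\bbd,d_0)\to(X,x_0)$ satisfy $f_\#(D)\leq H$. The hypothesis, applied to $f\circ\eta$ and $f\circ\zeta$, yields $f_\#(\dinf)\in H$.
\end{proof}

The next proposition completes the proof of Theorem \ref{mainD}. As in \cite{BF}, the test map is assembled from a convergent sequence of approximating paths. Here we must find that sequence without a countable neighborhood base.

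\begin{proposition}\label{frechet}
If $X$ is Hausdorff and $P(X)$ is Fr\'echet, then every $(D,\dinf)$-closed subgroup of $\pionex$ is a generalized covering subgroup.
\end{proposition}
\begin{proof}
Suppose that $H$ is not a generalized covering subgroup. Take $\beta$ as in Lemma \ref{weblemma}(2) and put $\alpha=p_H\circ\beta$. We may assume that $\alpha$ is nonconstant, since we can precede $\beta$ by the standard lift of a nonconstant null-homotopic loop. Let $\mathscr{A}_n$ be the set of paths in $P(X,x_0)$ whose standard lifts agree with $\beta$ at all points $j/2^{n-1}$. These sets decrease with $n$.

We first show that $\alpha\in\overline{\mathscr{A}_n}$. A neighborhood of $\alpha$ contains one of the form $\{\gamma\mid\gamma(I_j)\subseteq U_j\text{ for all }j\}$, where $I_j=[\frac{j-1}{2^m},\frac{j}{2^m}]$, $m\geq n$, and the $U_j$ are open. The connected set $\beta(I_j)$ lies in one of the open sets $B(e,U_j)$ that partition $p_H^{-1}(U_j)$. So there is a path $\eta_j$ in $U_j$ with $\beta(\frac{j-1}{2^m})\eta_j=\beta(\frac{j}{2^m})$. The concatenation of the $\eta_j$ lies in $\mathscr{A}_n$ and in the given neighborhood.

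Choose intervals $[a_n,b_n]\subseteq I$ of length less than $1/n$ with $\alpha(a_n)\neq\alpha(b_n)$. Let $\rho_n:I\to I$ collapse $[a_n,b_n]$ to a point and rescale the rest. These surjections converge uniformly to the identity. Put $\mathscr{B}_n=\{\gamma\circ\rho_n\mid\gamma\in\mathscr{A}_n\}$. Then $\alpha\circ\rho_n\in\overline{\mathscr{B}_n}$ and $\alpha\circ\rho_n\to\alpha$, so $\alpha$ lies in the closure of $\bigcup_n\mathscr{B}_n$. Since $X$ is Hausdorff, every path in $\overline{\mathscr{B}_n}$ takes equal values at $a_n$ and $b_n$, so $\alpha\notin\overline{\mathscr{B}_n}$. By the Fr\'echet property, after passing to a subsequence, there are $n_k\geq k$ and $\gamma_k\in\mathscr{A}_{n_k}\subseteq\mathscr{A}_k$ with $\gamma_k\circ\rho_{n_k}\to\alpha$.

It follows that $\gamma_k\to\alpha$. Indeed, let $K\subseteq I$ be compact and let $U\supseteq\alpha(K)$ be open. Choose a compact neighborhood $K'$ of $K$ in $I$ with $\alpha(K')\subseteq U$. For large $k$ we have $K\subseteq\rho_{n_k}(K')$ and $\gamma_k(\rho_{n_k}(K'))\subseteq U$, so $\gamma_k(K)\subseteq U$.

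The space $\bbd$ is the quotient of the compact space $(\bbn\cup\{\infty\})\times I$ under $(k,t)\mapsto\lambda_k(t)$, and $\gamma_k$ agrees with $\alpha$ at the points $j/2^{k-1}$. Hence $f\circ\lambda_k=\gamma_k$ and $f\circ\lambda_\infty=\alpha$ define a map $f:(\bbd,d_0)\to(X,x_0)$. Since $\gamma_k\in\mathscr{A}_k$, we have $\beta(\frac{j-1}{2^{k-1}})(f\circ\ell_{k,j})=\beta(\frac{j}{2^{k-1}})$ for all $k$ and $j$. Thus $f_\#(D)\leq H$. But $H[\gamma_1]=\beta(1)\neq H[\alpha]$, so $f_\#(\dinf)\notin H$.
\end{proof}

\begin{example}
Let $X$ be a path-connected subspace of the $\Sigma$-product of lines, that is, of the space of countably supported points of some $\bbr^S$. This includes all path-connected Corson compacta, which can have arbitrarily large character. A path in $X$ is determined by its values at rational parameters, so only countably many of its coordinates are not identically zero. Thus $P(X)$ embeds in a $\Sigma$-product of copies of the metric space $P(\bbr)$, and such a $\Sigma$-product is Fr\'echet \cite{Noble}. So Theorem \ref{mainD} applies to $X$. In contrast, the first countable continuum $Z$ has transfinite path products relative to the trivial subgroup but has no generalized universal covering.
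\end{example}

\end{document}
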